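\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\clf}{\mathcal F}
\newcommand{\clg}{\mathcal G}
\newcommand{\cle}{\mathcal E}

\title{Join-the-Shortest-Queue with General Service Times:\\ Overflow Exponents and Large Deviation Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast overflow probabilities decay under the Join-the-Shortest-Queue (JSQ) policy as the number $n$ of servers grows. Arrivals are Poisson with rate $n\lambda$, and the service distribution is arbitrary with mean one. For $\lambda<1$, the steady-state probability that an arrival finds at least $k$ jobs in every queue is $\exp[-n\gamma(k)+o(n)]$, where
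\[
\gamma(k)=\lambda-1-\log\lambda+\inf_{t>0}\sup_{\theta\ge0}\Big\{\theta(k-1)-\lambda t(e^\theta-1)-\log\E e^{-\theta N(t)}\Big\}
\]
and $N$ is the stationary renewal process of the service times. No nonpreemptive policy with the same total storage has a better loss exponent, even with a central queue, unless it knows future arrivals or the sizes of waiting jobs. On finite horizons we find the exponent for all $\lambda>0$ and all policies that give priority to idle servers. Explicit exponents were previously available for exponential service times, on finite horizons, at critical load. The difficulty is the upper bound, since JSQ lets jobs wait while servers idle. A time-change inequality shows that this does not make overflow more likely on the exponential scale.

\medskip
\noindent{\bf AMS 2020 subject classifications:} 60F10, 60K25, 90B22, 60K05.

\noindent{\bf Keywords:} large deviations, load balancing, JSQ, general service times, steady state, buffer overflow, asymptotic optimality, Erlang loss system.
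\end{abstract}

\section{Introduction}

Jobs reach a dispatcher according to a Poisson process of rate $n\lambda$, and each is sent at once to one of $n$ servers. Every server has its own first-in-first-out (FIFO) queue, and service times are i.i.d.\ with mean one. Under the Join-the-Shortest-Queue (JSQ) policy, a job goes to a queue that holds the fewest jobs. When $n$ is large, long queues are rare, and the choice of buffer sizes depends on how rare they are.

Budhiraja, Friedlander and Wu \cite{BFW} studied this question for exponential service times. They proved a large deviation principle (LDP) on path space. At critical load they also solved the variational problem for the event $E^n_j(T)$ that some queue reaches length $j$ by time $T$. Here we solve the overflow problem for every service distribution with finite mean, both on finite horizons and in steady state, and we show that the exponent of JSQ cannot be improved.

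Suppose that $\lambda<1$ and that each server has room for $b$ jobs. We prove that the long-run fraction of jobs lost under JSQ is
\begin{equation}\label{eq:intro}
\exp[-n\gamma(b)+o(n)],
\end{equation}
with $\gamma$ as in the abstract, however ties are broken. We also prove that \eqref{eq:intro} is a lower bound for every nonanticipating, nonpreemptive policy with room for $nb$ jobs. Such a policy may pool the buffers, move waiting jobs, and observe residual service times. The exponent $\gamma(1)$ does not depend on the service distribution. In contrast, $\gamma(b)$ grows at least linearly in $b$ for light tails and only logarithmically for power tails. At critical load, if the service times have variance $\sigma^2$, our finite-horizon result gives
\begin{equation}\label{eq:introcrit}
\PP(E^n_j(T))\approx\exp\Big[-\frac{n(j-2)^2}{2(1+\sigma^2)T}\Big]\qquad\text{for large $n$ and $T$.}
\end{equation}
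The case of exponential service times, where $\sigma^2=1$, is the formula of \cite{BFW}.

Three features of the model stand in the way of these results.
\begin{quote}
{\em Non-Markovian occupancy.} The proportions of queues of each length no longer form a Markov process, and their evolution depends on how ties are broken. The controlled differential equations of \cite{BFW} are therefore not available.

{\em Idle servers beside waiting jobs.} A job that is held in a queue adds to the load at a later time. Congestion can thus build up in many separate bursts, with idle capacity in between, which is impossible with a central queue. There is no monotonicity that rules this out.

{\em Long memory.} With only a finite mean, the effect of long jobs fades arbitrarily slowly. A steady-state exponent requires that this effect be controlled up to errors smaller than any given exponential in $n$.
\end{quote}

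The closest earlier results are those of \cite{BFW} and of Budhiraja and Wu \cite{BW}. The latter paper extends the LDP to the policy JSQ($d_n$), which samples $d_n\to\infty$ queues, and computes the exponent for growth of the total number of jobs. Both papers treat exponential service times on a finite horizon, and their explicit formulas require $\lambda=1$. Theorem \ref{thm:finite} extends these formulas, for a system started with one job per server, to all loads and service distributions. Puhalskii and Vladimirov \cite{PV} prove an LDP for JSQ with a fixed number of queues, which is a different scaling. For the diffusion-scale theory with exponential service times, see \cite{EG,Brav,You}.

Much less is known about many-server load balancing with other service distributions, even at the level of the law of large numbers. Foss and Stolyar \cite{FS} show that the steady-state waiting probability under Join-the-Idle-Queue (JIQ) vanishes when $\lambda<1/2$. Liu, Gong and Ying \cite{LGY} obtain polynomially small bounds for a class of policies that includes JSQ, assuming Coxian service times and finite buffers. Jonckheere and Prabhu \cite{JP} find blocking asymptotics for processor-sharing servers under a randomized rule with a product-form stationary law, a structure that JSQ lacks. As for optimality, JSQ is optimal among dispatching rules for exponential service times \cite{Win,HK} and, with infinite buffers, for nondecreasing hazard rates \cite{Web}. Whitt \cite{Whitt} showed that it can fail to minimize delay for other distributions.

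We next describe the proofs. The lower bounds compare the system with $n$ servers that never idle. This comparison is the one used by Gamarnik and Goldberg \cite{GG} for the central queue in the Halfin--Whitt regime, and it leads to an inf--sup formula of the kind known for queues with many sources \cite{BD}. The main task is to show that JSQ has no cheaper way to overflow.

We first bound the number of waiting jobs by the number of losses in an Erlang loss system. For this we attach service times in the order in which services begin, a device that goes back at least to Wolff \cite{Wolff}. From the loss epochs we then extract, backward in time, a set $D$ of $O(\sqrt{n/\log n})$ points that records when the system is full. Each possible $D$ has its own exponential martingale, and the Mecke formula sums over $D$ at subexponential cost. The key step is Lemma \ref{lem:timechange}. It shows, by a time change, that the bound given by any $D$ is at most the bound given by one uninterrupted period of congestion.

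For the steady state we show that, outside an event of negligible probability, the recent past contains a long interval free of congestion. This uses a pathwise version of Reed's comparison with an infinite-server queue \cite{Reed}. As in \cite{FS}, a small fraction of heavily loaded servers is set aside.

Section \ref{sec:model} gives the model and the results. Section \ref{sec:prelim} contains the comparison with the loss system and some properties of the rate function. The upper bounds are proved in Section \ref{sec:upper} for finite horizons and in Section \ref{sec:steady} for the steady state. Section \ref{sec:lower} proves the lower bounds, and Section \ref{sec:explicit} evaluates the exponents.

\subsection{Notation}
The service distribution $F$ is a probability law on $(0,\infty)$ with mean one, and $\bar F=1-F$. The variables $S,S_1,S_2,\dots$ are independent with law $F$, and $S_e$ is an independent variable with density $\bar F$. Thus $\E f(S_e)=\E\int_0^Sf(x)\,dx$ for bounded $f$. Put
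\[
N_0(t)=\#\{j\ge0:S_1+\dots+S_j\le t\},\qquad N(t)=N_0(t-S_e),\qquad U(t)=\E N_0(t).
\]
Then $N_0(t)=0$ for $t<0$, and $N$ is the stationary renewal process, with $\E N(t)=t$ for $t\ge0$. We write $\ell(z)=z\log z-z+1$ and $I(z)=z-1-\log z$.

\section{Model and Results}\label{sec:model}

\subsection{Model Description}
Jobs arrive at $n$ identical servers according to a Poisson process $A$ of rate $n\lambda$. We write $A(u,v]$ for the number of arrivals in $(u,v]$. Service times are i.i.d.\ with law $F$ and independent of $A$. Let $Z(t)$ be the number of jobs present, $B(t)$ the number in service, and $Q(t)=Z(t)-B(t)$ the number waiting. These processes are right continuous.

A {\em policy} decides where jobs wait, when and where they begin service, and whether they are discarded. Two restrictions apply throughout. A service that has begun runs to completion. Decisions do not use future arrivals or the service times of jobs that have not begun service. They may use the past, independent randomization, and the residual times of the jobs in service. We denote this information at time $t$ by $\clf_t$.

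A service time has no influence before the service begins. We may therefore read it, at that moment, from an i.i.d.\ list that is independent of everything else. The list that is read may depend on the server, the time and the history of the job. All such constructions give the same law, and we choose among them freely.

Under {\em JSQ with buffer} $b\in\NN\cup\{\infty\}$, each server works through its own FIFO queue, which holds at most $b$ jobs including the one in service. An arrival is discarded if all queues hold $b$ jobs, and otherwise joins a shortest queue. Ties are broken by any rule allowed above. We write $X^n_i(t)$ for the proportion of queues with at least $i$ jobs.

A policy is {\em idle-first} if it discards nothing and every arrival that finds an idle server begins service at once. Examples are JSQ with $b=\infty$, JIQ, and the central FIFO queue. A sequence of policies is {\em nearly idle-first} if nothing is discarded and, for each $\eps>0$, an arrival that finds more than $\eps n$ idle servers waits with conditional probability at most $\delta_n(\eps)$, where $\delta_n(\eps)\to0$. This includes JSQ($d_n$) whenever $d_n\to\infty$.

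\subsection{Rate Function}
For $t,\theta,q\ge0$ and $T\in(0,\infty]$ define
\begin{gather}
\Lambda_t(\theta)=\lambda t(e^\theta-1)+\log\E e^{-\theta N(t)},\qquad
\Lambda_t^*(q)=\sup_{\theta\ge0}\{\theta q-\Lambda_t(\theta)\},\nonumber\\
J_T(q)=\inf\{\Lambda_t^*(q):0<t\le T,\ t<\infty\}.\label{eq:J}
\end{gather}
Here $\Lambda_t$ is the log moment generating function of the net input to one server that is offered jobs at rate $\lambda$ and never idles. For $\lambda<1$ and $x\ge1$ put
\begin{equation}\label{eq:gamma}
\gamma(x)=I(\lambda)+J_\infty(x-1).
\end{equation}
The first term is the cost of occupying all servers, and the second is the cost of accumulating $n(x-1)$ waiting jobs. Since $\Lambda_t^*(0)\le tI(\lambda)$ by Jensen's inequality, $\gamma(1)=I(\lambda)$.

\subsection{Main Results}
Our first theorem describes JSQ in the long run.

\begin{theorem}\label{thm:steady}
Let $\lambda<1$, $k\in\NN$, $k\le b\le\infty$ and $x\in[1,k]$. For JSQ with buffer $b$, started empty, put $p_n(t)=\PP(X^n_1(t)+\dots+X^n_k(t)\ge x)$. Then
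\[
\lim_{n\to\infty}\frac1n\log\sup_{t\ge0}p_n(t)
=\lim_{n\to\infty}\frac1n\log\liminf_{t\to\infty}\frac1t\int_0^tp_n(s)\,ds=-\gamma(x).
\]
\end{theorem}

For $x=k$ the event says that every queue holds at least $k$ jobs. Whenever the state process is ergodic (see \cite{Bram} for $b=\infty$), its stationary probability lies between the two quantities in the theorem and so has the same exponent.

For a policy started empty, let $\zeta_n$ be the first time a job is discarded, and let
\[
\beta_n=\liminf_{t\to\infty}\frac{\E[\text{number of jobs discarded in }[0,t]]}{n\lambda t}.
\]

\begin{theorem}\label{thm:optimal}
Let $\lambda<1$ and $b\in\NN$.
\begin{enumerate}[(a)]
\item For every sequence of policies under which $Z(t)\le nb$ for all $t$, and every $\delta>0$,
\[
\liminf_{n\to\infty}\frac1n\log\beta_n\ge-\gamma(b),\qquad \PP\big(\zeta_n>e^{n(\gamma(b)+\delta)}\big)\to0.
\]
\item Under JSQ with buffer $b$, $n^{-1}\log\beta_n\to-\gamma(b)$, and $n^{-1}\log\zeta_n\to\gamma(b)$ in probability. The first limit also holds with $\limsup$ in the definition of $\beta_n$.
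\end{enumerate}
\end{theorem}

The third theorem concerns a finite horizon. For exponential service times its initial condition is that of \cite[Theorem 2.5]{BFW}.

\begin{theorem}\label{thm:finite}
Let $\lambda,T,q\in(0,\infty)$. Suppose that each server holds one job at time $0$, and that the residual service times are independent copies of $S_e$.
\begin{enumerate}[(a)]
\item There is a constant $C=C(\lambda,F,T,q)$ such that, for all $n\ge2$ and every idle-first policy,
\[
\big|\log\PP(E)+nJ_T(q)\big|\le C\sqrt{n\log n},
\]
where $E$ is either $\{\sup_{t\le T}Z(t)\ge n(1+q)\}$ or $\{\sup_{t\le T}Q(t)\ge nq\}$. For JSQ with $b=\infty$ and $j\ge3$, the same holds with $E=E^n_j(T)$ and $q=j-2$.
\item For every nearly idle-first sequence of policies,
\[
\lim_{n\to\infty}\frac1n\log\PP\Big(\sup_{t\le T}Z(t)\ge n(1+q)\Big)=-J_T(q).
\]
\end{enumerate}
\end{theorem}

The upper bounds on probabilities in these theorems are proved in Sections \ref{sec:upper} and \ref{sec:steady}, and the proofs are completed in Section \ref{sec:lower}. The next result, proved in Section \ref{sec:explicit}, shows how the exponents depend on $F$.

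\begin{proposition}\label{prop:explicit}
Let $\lambda<1$ in (a)--(d).
\begin{enumerate}[(a)]
\item If $S$ is exponential, then $\gamma(x)=\lambda-1+x\log(1/\lambda)$.
\item If $S\equiv1$, then $\gamma(x)=\min_{j\in\NN}j\lambda\,\ell\big(\frac{j+x-1}{j\lambda}\big)$.
\item If $\theta>0$ and $\E e^{\lambda(e^\theta-1)S}\le e^\theta$, then $\gamma(x)\ge\theta(x-1)$.
\item If $\bar F$ is regularly varying with index $-\alpha$, $\alpha>1$, then $\gamma(x)\sim(1-\lambda)(\alpha-1)\log x$ as $x\to\infty$.
\item If $\lambda\ge1$ and $T<\infty$, then $J_T=\Lambda_T^*$. If $\lambda=1$ and $\sigma^2=\mathrm{Var}(S)<\infty$, then
\[
\lim_{T\to\infty}TJ_T(q)=\frac{q^2}{2(1+\sigma^2)}.
\]
\end{enumerate}
\end{proposition}

\begin{remark}
For $\lambda=1$ and exponential service times, part (e) gives $J_T(q)=T\ell(a)+T\ell(1/a)$, where $a>1$ solves $a-1/a=q/T$. This is the formula of \cite{BFW,BW}. Parts (c) and (d) show that the exponential model can seriously mislead in choosing buffers. To reach a loss exponent $g$, a buffer of order $g$ is enough for light tails, while power tails require a buffer that is exponential in $g$.
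\end{remark}

\begin{remark}
We do not prove an LDP on path space for general service times. The optimality in Theorem \ref{thm:optimal} concerns the exponent of the loss probability, and says nothing about prefactors or delays. The Poisson assumption is used in an essential way in Section \ref{sec:upper}.
\end{remark}

\section{Comparison with a Loss System and Preliminary Estimates}\label{sec:prelim}

\subsection{The Loss System}
The {\em loss system with threshold} $m$ accepts an arrival, and serves it at once, if fewer than $m$ jobs are in service. Otherwise the arrival is lost. Let $L(t)$ be the number of losses in $(0,t]$.

We use the insensitivity theorem for this system in the following form \cite{Tak}. With arrival rate $n\lambda$, the set of residual service times has a stationary law $\pi_m$, namely the law of a Poisson process on $(0,\infty)$ with intensity $n\lambda\bar F(x)\,dx$, conditioned to have at most $m$ points. In particular, given $m$ points, they are independent copies of $S_e$.

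\begin{lemma}\label{lem:compare}
Consider a system with any number of servers, possibly infinite, that starts with $n_0$ jobs in service and none waiting. Suppose that it discards nothing and makes an arrival wait only if at least $m$ jobs are in service. It can be coupled with the loss system that has threshold $m$, the same arrivals and the same initial jobs, so that for all $t$,
\[
Q(t)\le L(t),\qquad Z(t)\le\max\{n_0,m\}+L(t).
\]
\end{lemma}

\begin{proof}
In both systems let the $j$th service begun after time $0$ last $S_j$. The numbers of services begun in $(0,t]$ are $A(0,t]-Q(t)$ and $A(0,t]-L(t)$. Hence, as long as $Q\le L$, each service begins and ends no later in the given system than in the loss system.

The inequality $Q\le L$ can first fail only at an arrival epoch $t$ at which $Q(t-)=L(t-)$ and $Q$ increases. Both systems have then begun the same services, and at least $m$ of these are unfinished in the given system. They are also unfinished in the loss system, so the arrival is lost and $L$ increases too. Thus $Q\le L$ at all times.

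The given system has therefore completed at least as many jobs as the loss system. So $Z(t)$ is at most $L(t)$ plus the number of jobs in service in the loss system, and the latter never exceeds $\max\{n_0,m\}$.
\end{proof}

We will often apply the lemma to part of a system. An arrival that we do not wish to follow is replaced by a job that begins service at once on an {\em extra server}, with a fresh service time. Jobs that are not followed then act only as a source of independent randomization.

\subsection{Properties of the Rate Function}

\begin{lemma}\label{lem:renewal}
Let $z>1$ and $\kappa=z-1$. Put $g(u)=\E z^{-N_0(u)}$ for $u\in\mathbb R$. Let $G(u)=\E z^{-N(u)}$ for $u\ge0$ and $G(u)=1-\kappa u$ for $u<0$.
\begin{enumerate}[(a)]
\item For all $u$ we have $G(u)=1-\kappa\int_0^ug$. For $u\ge0$ we have $zG(u)=\E G(u-S)$.
\item Suppose that a measurable $\Delta:(-\infty,\tau]\to\mathbb R$ is bounded above, that $\Delta\le0$ on $(-\infty,0)$, and that $z\Delta(u)\le\E\Delta(u-S)$ for $u\in[0,\tau]$. Then $\Delta\le0$.
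\end{enumerate}
\end{lemma}

\begin{proof}
For $u\ge0$, conditioning on $S_1$ gives $zg(u)=\E g(u-S)$. Also $G(u)=\E g(u-S_e)=\E\int_{u-S}^ug$. Hence
\[
G(u)-G(0)=\int_0^u\big(g(v)-\E g(v-S)\big)\,dv=-\kappa\int_0^ug.
\]
This proves the first identity for $u\ge0$, and for $u<0$ it holds because $g=1$ there. It follows that $\kappa G(u)=\kappa\E\int_{u-S}^ug=\E G(u-S)-G(u)$ for $u\ge0$, which is the second identity. In (b), the hypotheses give $z\sup\Delta^+\le\sup\Delta^+$.
\end{proof}

Fix $q>0$ and write $f_t(\theta)=\theta q-\Lambda_t(\theta)$. This function is concave in $\theta$, with
\begin{equation}\label{eq:fprime}
f_t'(\theta)=q-\lambda te^\theta+\frac{\E[N(t)e^{-\theta N(t)}]}{\E e^{-\theta N(t)}}.
\end{equation}
The last term is nonnegative and nonincreasing in $\theta$. Since $N$ almost surely has no jump at a given time, $f_t(\theta)$ and $f_t'(\theta)$ are jointly continuous on $[0,\infty)^2$. A superscript will indicate a change in the value of $\lambda$.

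\begin{lemma}\label{lem:cap}
\begin{enumerate}[(a)]
\item Let $q>0$, $T\le\infty$ and $\Theta=\log2+2J_T(q)/q$. Then $\max_{0\le\theta\le\Theta}f_t(\theta)\ge J_T(q)$ for every finite $t\in[0,T]$.
\item For $\lambda<1$ and $x\ge1$, $\gamma^{\lambda'}(x)$ is nonincreasing in $\lambda'\in(0,1)$ and tends to $\gamma^\lambda(x)$ as $\lambda'\downarrow\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $f_t'(\Theta)\le0$, then $t>0$ and the maximum equals $\Lambda_t^*(q)\ge J_T(q)$. Otherwise, let $\theta\le\Theta-\log2$. By \eqref{eq:fprime},
\[
f_t'(\theta)\ge\lambda t(e^\Theta-e^\theta)\ge\lambda te^\theta\qquad\text{and}\qquad f_t'(\theta)\ge q-\lambda te^\theta.
\]
Adding these gives $f_t'(\theta)\ge q/2$, so $f_t(\Theta-\log2)\ge J_T(q)$.

(b) Monotonicity is clear, and so is the case $x=1$. Let $q=x-1>0$, $J=J^\lambda_\infty(q)$ and $\lambda_1\in(\lambda,1)$. Choose $c$ with $c(1-\lambda_1)>J$. Since $N(t)/t\to1$ almost surely, $\Lambda_t^{\lambda_1}(c/t)\to-c(1-\lambda_1)$. So there is $T_1$ such that $\Lambda_t^{*,\lambda'}(q)\ge J$ for all $t\ge T_1$ and $\lambda'\le\lambda_1$. For $t\le T_1$, part (a) with $T=\infty$ gives $\Lambda_t^{*,\lambda'}(q)\ge J-(\lambda'-\lambda)T_1e^\Theta$.
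\end{proof}

\section{Finite-Horizon Upper Bound}\label{sec:upper}

All our upper bounds come from one estimate for the loss system, Proposition \ref{prop:loss}. We state it first and apply it in Section \ref{sec:upperproof}. It is reduced to Lemma \ref{lem:fixedD} in Section \ref{sec:select}. That lemma rests in turn on the time-change inequality, Lemma \ref{lem:timechange}.

\begin{proposition}\label{prop:loss}
Fix $\lambda,T,q\in(0,\infty)$ and put $J=J_T(q)$, $U=U(T)$, $\Theta=\log2+2J/q$. Consider the loss system with arrival rate $n\lambda$ and threshold $m\le n$, started with $n$ jobs whose residual times are independent copies of $S_e$. For $n\ge2$ and $0\le r\le nq$,
\[
\PP(L(T)\ge r)\le\exp\Big[-nJ+\Theta(nq-r)+\Theta U(n-m)+C\sqrt{n\log n}\Big].
\]
The constant $C$ depends only on $T,q,U$ and on upper bounds for $\lambda$ and $J$.
\end{proposition}

\subsection{Proof of the Upper Bounds in Theorem \ref{thm:finite}}\label{sec:upperproof}
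Each event in part (a) implies $\sup_{t\le T}Q(t)\ge nq$. For $E^n_j(T)$ this is because JSQ creates a queue of length $j$ only when all queues hold at least $j-1$ jobs. Now apply Lemma \ref{lem:compare} and Proposition \ref{prop:loss} with $m=n$ and $r=nq$.

For part (b), fix $0<\eps<\min\{q,1/4\}$. Call an arrival exceptional if it waits although more than $\eps n$ servers are idle. The number of these in $[0,T]$ is stochastically dominated by a Poisson variable with mean $n\lambda T\delta_n(\eps)$. It therefore exceeds $\eps n$ with probability smaller than $e^{-cn}$, for every $c$ and all large $n$.

Replace exceptional arrivals by jobs on extra servers, and do the same for all arrivals once there have been more than $\eps n$ exceptional ones. A job that is followed then waits only if at least $m=\lceil(1-2\eps)n\rceil$ followed jobs are in service. Outside the negligible event above, Lemma \ref{lem:compare} gives $Z(t)\le n+\eps n+L(T)$ on $[0,T]$. Apply Proposition \ref{prop:loss} with $r=n(q-\eps)$, and let $n\to\infty$ and then $\eps\to0$. \qed

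\subsection{Proof of Proposition \ref{prop:loss}}\label{sec:select}
We may assume that $J>0$. Attach the service times to the arrivals, so that the loss system is driven by a marked Poisson process. A job accepted at time $a$ with service time $S$ is in service on $[a,a+S)$. Put
\[
\eps=\sqrt{(\log n)/n},\qquad M=U/\eps,\qquad\eps'=\eps\Theta e^{\Theta U}.
\]

For a finite set $D\subset[0,T]$ and $s\ge0$, consider one server that is free at time $s$ and is offered a job at each point of $D\cap[s,\infty)$. It accepts whenever it is free, and it uses the service times $S_1,S_2,\dots$ in this order. Let $\nu_D(s)$ be the number of jobs it accepts. By induction on $j$, the $j$th acceptance can only become earlier if $s$ decreases or $D$ grows. So, for each list of service times, $\nu_D(s)$ is nonincreasing in $s$ and nondecreasing in $D$. Also $\nu_D(s)\le N_0(T)$. For $s\in[0,T]$ define
\[
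\nu_D^+(s)=\nu_{D\cup\{s\}}(s),\qquad\Gamma_D(s)=\E[\nu_D^+(s)-\nu_D(s)]\ge0.
\]
Let $\cle(D)$ be the event that
\begin{enumerate}[(i)]
\item at least $m$ jobs are in service at each time $d\in D$, and
\item at least $r-|D|$ loss epochs $a\le T$ satisfy $\Gamma_D(a)\le\eps$.
\end{enumerate}

\begin{lemma}\label{lem:fixedD}
For every deterministic $D\subset[0,T]$ with $|D|\le M$,
\[
\PP(\cle(D))\le\exp\big[-nJ+\Theta(nq-r+M)+\Theta U(n-m)+\eps'nq\big].
\]
\end{lemma}

We finish the proof of the proposition using this lemma. Take a realization with $L(T)\ge r$. Starting from $D=\emptyset$, examine the loss epochs in $[0,T]$ from last to first, and add the epoch $a$ to $D$ if $\Gamma_D(a)>\eps$. The quantities $\nu_D(a)$ and $\Gamma_D(a)$ depend only on $D\cap[a,T]$, so later steps do not change them. Hence every loss epoch outside the final set $D$ satisfies $\Gamma_D(a)\le\eps$. Moreover, $\E\nu_D(\cdot)$ drops by more than $\eps$ across each point of $D$. As it takes values in $[0,U]$, we have $|D|\le M$.

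Deleting a lost arrival does not change the evolution of the jobs in service. The realization with the arrivals at $D$ deleted therefore belongs to $\cle(D)$.

We now use the multivariate Mecke formula \cite[Theorem 4.4]{LP}. It states that, for a Poisson process $\omega$ with intensity measure $\mu$ and measurable $\phi\ge0$,
\[
\E\sum_{x_1,\dots,x_p\in\omega\text{ distinct}}\phi\big(x_1,\dots,x_p,\omega\setminus\{x_1,\dots,x_p\}\big)
=\int\E\phi(x_1,\dots,x_p,\omega)\,\mu(dx_1)\cdots\mu(dx_p).
\]
Summing over all subsets of at most $M$ arrivals gives
\[
\PP(L(T)\ge r)\le\sum_{0\le p\le M}\frac{(n\lambda T)^p}{p!}\sup_{|D|=p}\PP(\cle(D))\le(1+n\lambda T)^M\sup_{|D|\le M}\PP(\cle(D)).
\]
The terms $M\log(1+n\lambda T)$, $\Theta M$ and $\eps'nq$ are all $O(\sqrt{n\log n})$, with the stated dependence of the constant. \qed

\subsection{Proof of Lemma \ref{lem:fixedD}}
The proof uses the following inequality, which is proved in the next subsection.

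\begin{lemma}\label{lem:timechange}
Let $z>1$, and let $y:[0,\infty)\to(0,1]$ be nondecreasing with $y=1$ on $(T,\infty)$. Suppose that $\rho(s)=\E y(s+S)/y(s)$ is at most $z$ on $[0,T]$. Then
\begin{equation}\label{eq:tau}
\E y(S_e)\le\E z^{-N(\tau)},\qquad\text{where }\tau=\int_0^T\frac{\rho(s)-1}{z-1}\,ds\in[0,T].
\end{equation}
\end{lemma}

{\em A bound for each $\theta$.} Fix $D$ and $\theta\in(0,\Theta]$. Put $z=e^\theta$ and $y(s)=\E z^{-\nu_D(s)}$. This is a nondecreasing, left-continuous step function, of the form
\[
y(s)=\exp\Big[-\sum_{d\in D,\,d\ge s}w_d\Big],\qquad w_d\ge0.
\]
By Jensen's inequality, $\sum_dw_d=-\log y(0)\le\theta U$. For $s\le T$, conditioning on $S_1$ gives $\E z^{-\nu_D^+(s)}=z^{-1}\E y(s+S)$. Therefore
\begin{equation}\label{eq:rho}
1\le\frac z{\rho(s)}=\frac{\E z^{-\nu_D(s)}}{\E z^{-\nu_D^+(s)}}\le1+\theta e^{\theta U}\Gamma_D(s).
\end{equation}
The last step uses $z^{-\nu}-z^{-\nu^+}\le\theta(\nu^+-\nu)$ and Jensen's inequality in the denominator. So Lemma \ref{lem:timechange} applies. Write $\tau(\theta)$ for the number $\tau$ in \eqref{eq:tau}.

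Let $R_1,\dots,R_n$ be the initial residual times, and let $(a_j,S_j)$ be the marked arrivals in $[0,T]$. Define
\[
W=\prod_{i=1}^ny(R_i)\prod_{j\text{ accepted}}\frac{y(a_j+S_j)}{y(a_j)}\prod_{j\text{ lost}}\rho(a_j).
\]
Condition on the $R_i$, on all arrival epochs and on $S_1,\dots,S_{j-1}$. This determines whether arrival $j$ is accepted, and in either case its factor has conditional mean $\rho(a_j)$. Integrating out the service times from last to first, and then using Lemma \ref{lem:timechange}, we get
\begin{equation}\label{eq:EW}
\E W=(\E y(S_e))^n\exp\Big[n\lambda\int_0^T(\rho(s)-1)\,ds\Big]\le e^{n\Lambda_{\tau(\theta)}(\theta)}.
\end{equation}

Next we bound $W$ from below on $\cle(D)$. With $B(d)$ the number of jobs in service at time $d$, the logarithm of the first two products equals
\[
\sum_{d\in D}w_d\Big[-\#\{i:R_i\le d\}+\#\{j\text{ accepted}:a_j\le d<a_j+S_j\}\Big]=-\sum_{d\in D}w_d\,(n-B(d)).
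\]
By (i), this is at least $-\Theta U(n-m)$. Every factor of the third product is at least $1$. By (ii) and \eqref{eq:rho}, at least $r-|D|$ of them are at least $e^{\theta-\eps'}$. So the third product is at least $\exp[\theta(r-|D|)-\eps'r]$. Markov's inequality and \eqref{eq:EW} now give
\begin{equation}\label{eq:eachtheta}
\PP(\cle(D))\le\exp\big[-nf_{\tau(\theta)}(\theta)+\Theta(nq-r+M)+\Theta U(n-m)+\eps'nq\big].
\end{equation}

{\em The choice of $\theta$.} By dominated convergence, $\tau(\theta)$ is continuous on $(0,\Theta]$. Since $J>0$, we have $f_t'(0)>0$ for every $t\in[0,T]$. By compactness, $f_t'(\theta)>0$ for all $t\in[0,T]$ when $\theta$ is small.

The continuous function $\theta\mapsto f'_{\tau(\theta)}(\theta)$ therefore either vanishes at some $\theta_0\in(0,\Theta]$, or is positive at $\Theta$, in which case we put $\theta_0=\Theta$. In both cases $\theta_0$ maximizes the concave function $f_{\tau(\theta_0)}$ over $[0,\Theta]$. By Lemma \ref{lem:cap}(a), $f_{\tau(\theta_0)}(\theta_0)\ge J$. Take $\theta=\theta_0$ in \eqref{eq:eachtheta}. \qed

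\subsection{Proof of Lemma \ref{lem:timechange}}
Put $\kappa=z-1$ and $v=(\rho-1)/\kappa$, so that $0\le v\le1$. We run time backward from $T$ at speed $v$, by setting $c(s)=\int_s^Tv$. Then $c$ is nonincreasing and $1$-Lipschitz, and $c(0)=\tau$. For $u\in[0,\tau]$, let $s(u)$ be the smallest $s\in[0,T]$ with $c(s)=u$. Define
\[
\hat y(u)=y(s(u))\quad(0\le u\le\tau),\qquad\hat y(u)=1\quad(u<0),\qquad\Phi(u)=1-\kappa\int_0^u\hat y\quad(u\le\tau).
\]
The Lipschitz property gives $s(u-x)\ge s(u)+x$ for $0\le x\le u$. As $y$ is nondecreasing and at most $1$,
\begin{equation}\label{eq:compress}
y(s(u)+x)\le\hat y(u-x)\qquad\text{for all }x\ge0,\ u\in[0,\tau].
\end{equation}

Let $\psi(s)=\E y(s+S_e)=\E\int_s^{s+S}y$. Then $\psi(T)=1$, and for $s\in[0,T]$,
\[
\psi(s)=1-\int_s^T\big(\E y(t+S)-y(t)\big)\,dt=1-\kappa\int_s^Ty(t)v(t)\,dt=\Phi(c(s)).
\]
The last equality is the substitution $u=c(t)$. It is valid because $s(c(t))=t$ except on countably many intervals where $c$ is constant, and $v=0$ almost everywhere on these. Using \eqref{eq:compress}, we find for $u\in[0,\tau]$ that
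\[
\kappa\Phi(u)=\kappa\,\E\int_0^Sy(s(u)+x)\,dx\le\kappa\,\E\int_0^S\hat y(u-x)\,dx=\E\Phi(u-S)-\Phi(u).
\]
Thus $z\Phi(u)\le\E\Phi(u-S)$. The function $G$ of Lemma \ref{lem:renewal} satisfies this relation with equality, and $G=\Phi$ on $(-\infty,0)$. Lemma \ref{lem:renewal}(b), applied to $\Phi-G$, gives $\E y(S_e)=\psi(0)=\Phi(\tau)\le G(\tau)$. \qed

\section{Steady-State Upper Bound}\label{sec:steady}

In this section $\lambda<1$, the policy is JSQ with buffer $b$ started empty, and $k,x$ are as in Theorem \ref{thm:steady}. Fix
\[
0<\eps<\frac{1-\lambda}{20k},\qquad m=\lfloor(1-2k\eps)n\rfloor,\qquad C=\gamma(x)+1.
\]
We take $n$ large enough that $m\ge(1-3k\eps)n$ and $k\eps n\ge1$.

Given $H>0$, call a time $s$ {\em tame} if all but at most $\eps n$ servers hold at most $H$ jobs at time $s$ and have finished these jobs by time $s+H$. Call an interval {\em calm} if $B(t)\le m$ throughout it. The next two lemmas are proved in Sections \ref{sec:calm} and \ref{sec:tame}, after we have used them.

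\begin{lemma}\label{lem:tame}
For every sufficiently large $H$ of the form $2^{j_0}$, and all $n$ and $s\ge0$, the time $s$ is tame with probability at least $1-e^{-Cn}$.
\end{lemma}

\begin{lemma}\label{lem:calm}
For such an $H$ there is $R\in\NN$ with the following property. For all large $n$, uniformly in $s\ge0$, with probability at least $1-(R+1)e^{-Cn}$ there is $u\in\{s,s+H,\dots,s+(R-1)H\}$ such that $u$ is tame and $[u,u+H]$ is calm.
\end{lemma}

\subsection{Proof of the Upper Bound in Theorem \ref{thm:steady}}
Choose $H$ as in Lemma \ref{lem:tame}, with $\PP(S_e>H)\le\eps$. Put $T=RH$, $q=x-1$ and $\lambda_\eps=\lambda/(1-3k\eps)<1$.

{\em The stationary loss system.} Consider the loss system with threshold $m$ and arrival rate $n\lambda=m\lambda'$, so that $\lambda\le\lambda'\le\lambda_\eps$. Let $\phi(\xi)$ be the probability that $L(T)\ge mq+1$ when the initial residual times are $\xi$. On this event some arrival in $[0,T]$ finds $m$ jobs in service and is followed by at least $mq$ losses within time $T$. We bound the probability by the expected number of such arrivals.

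Under $\pi_m$, the probability of $m$ jobs in service is at most $2e^{-mI(\lambda')}$ for large $n$. Given this event, the residual times are independent copies of $S_e$. Apply Proposition \ref{prop:loss} with $(m,\lambda')$ in place of $(n,\lambda)$ and $r=mq$, or use the trivial bound $1$ if $q=0$. Since $J_T\ge J_\infty$, we obtain
\begin{equation}\label{eq:statloss}
\int\phi\,d\pi_m\le2n\lambda T\,e^{-mI(\lambda')}e^{-mJ^{\lambda'}_T(q)+o(n)}\le e^{-m\gamma^{\lambda_\eps}(x)+o(n)}.
\end{equation}

{\em Times $t\ge T$.} Apply Lemma \ref{lem:calm} with $s=t-T$. Fix one of the $R$ possible values of $u$, and put $u'=u+H\le t$. We work on the event, determined at time $u'$, that $u$ is tame and $[u,u']$ is calm. Let $\clg$ be the set of servers that by time $u'$ have finished all jobs they held at time $u$. Then $|\clg|\ge(1-\eps)n\ge m$.

Every arrival in $(u,u']$ found an idle server. So the jobs at the servers of $\clg$ at time $u'$ are exactly those present in an infinite-server queue fed by the arrivals in $(u,u']$. Let $\Xi$ be the set of residual times in that infinite-server queue. On our event $|\Xi|\le m$.

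After time $u'$, follow the jobs at $\clg$, and replace every arrival that does not join a queue in $\clg$ by a job on an extra server. A followed job waits only if all servers are busy, and then at least $m$ followed jobs are in service. By Lemma \ref{lem:compare}, the servers in $\clg$ hold at most $m+L(t-u')$ jobs at time $t$, where the loss system starts from $\Xi$.

Now $n(X_1^n+\dots+X^n_k)$ counts at most $k$ jobs at each server. If $X_1^n(t)+\dots+X_k^n(t)\ge x$, it follows that
\[
L(T)\ge nx-k\eps n-m\ge nq+k\eps n\ge mq+1.
\]
The contribution of this $u$ to $p_n(t)$ is thus at most $\E[\phi(\Xi);|\Xi|\le m]$.

Unconditionally, $\Xi$ is a Poisson process with intensity $n\lambda(\bar F(w)-\bar F(w+H))\,dw$. Its law has density at most $e^{n\lambda\PP(S_e>H)}\le e^{\eps n}$ with respect to the Poisson law with intensity $n\lambda\bar F(w)\,dw$. On configurations with at most $m$ points, the latter law is at most $\pi_m$. Hence
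\begin{equation}\label{eq:pnt}
p_n(t)\le(R+1)e^{-Cn}+Re^{\eps n}\int\phi\,d\pi_m.
\end{equation}

{\em Times $t<T$.} At time $0$, place on extra servers an independent set of jobs with law $\pi_m$. Send discarded arrivals to extra servers as well. Lemma \ref{lem:compare} gives $Z(t)\le m+L(T)$ for the stationary loss system, so \eqref{eq:pnt} holds again.

Combining \eqref{eq:statloss} and \eqref{eq:pnt},
\[
\limsup_{n\to\infty}\frac1n\log\sup_{t\ge0}p_n(t)\le\max\big\{-C,\ \eps-(1-3k\eps)\gamma^{\lambda_\eps}(x)\big\}.
\]
By Lemma \ref{lem:cap}(b), the right side tends to $-\gamma(x)$ as $\eps\to0$. \qed

\subsection{Proof of Lemma \ref{lem:calm}}\label{sec:calm}
Put $\mu=(1+\lambda)/2$ and $\delta=(1-\lambda)/4$, and fix an integer $w>4H/\delta$. Group the intervals $[s+iH,s+(i+1)H]$ into blocks of $2w+1$ consecutive intervals. Say that a block {\em fails} if all of its intervals have tame left endpoints and none of them is calm. This is determined by the end of the block.

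We claim that there is $c>0$ such that, for large $n$, a block starting at $s_0$ fails with conditional probability at most $e^{-cn}$ given $\clf_{s_0}$. Then $\lceil C/c\rceil$ successive blocks all fail with probability at most $e^{-Cn}$. Together with Lemma \ref{lem:tame}, this proves the lemma with $R=(2w+1)\lceil C/c\rceil$.

To prove the claim, let $\clg$ be the set of servers that hold at most $H$ jobs at time $s_0$. Let $Y(t)$ be the number of jobs waiting at these servers. Replace every arrival that does not join a queue in $\clg$ by a job on an extra server. By a {\em start} we mean the beginning of a service in $\clg$ or on an extra server. For $s_0\le u\le t$, the number of starts in $(u,t]$ is
\begin{equation}\label{eq:starts}
A(u,t]+Y(u)-Y(t).
\end{equation}

Fix $u\in\{s_0,s_0+2H,\dots,s_0+2(w-1)H\}$. Let $a_1<a_2<\cdots$ be the arrival epochs after $u$. Let $S_1,S_2,\dots$ be the service times of the successive starts after $u$. These are i.i.d.\ and independent of $\clf_u$ and of the $a_j$. For integers $d\ge0$ put
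\[
V_d(t)=\#\{j\ge1:a_{j+d}\le t<a_{j+d}+S_j\}.
\]
Each $V_d$ is dominated by an infinite-server queue that is empty at time $u$. The expected number of arrivals in $(u,u+3H]$ that take such a queue above $\mu n$ is at most $3nH\,\PP(\mathrm{Poisson}(n\lambda)>\mu n-1)$. Since $\lambda<\mu<1$, a union bound shows that, with conditional probability at least $1-e^{-cn}$, for all $w$ values of $u$,
\begin{equation}\label{eq:good}
A(u,u+3H]\le3nH,\qquad V_d(t)\le\mu n\quad\text{for all }d\le3nH,\ t\in[u,u+3H].
\end{equation}

Suppose that \eqref{eq:good} holds and that the block fails. Let $t\in[u+H,u+3H]$ be a time with $B(t)>m$. Put $\bar Y=\max_{[u,t]}Y$ and $d=\bar Y-Y(u)$, so that $0\le d\le A(u,t]$. By \eqref{eq:starts}, the $j$th start occurs no later than $a_{j+d}$ for every $j\le A(u,t]-d$. At most $V_d(t)$ of these services are unfinished at time $t$. By \eqref{eq:starts} again, there are exactly $\bar Y-Y(t)$ further starts in $(u,t]$.

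Since $s_0$ and $u$ are tame, at most $\eps n$ servers lie outside $\clg$, and at most $\eps n$ servers are still serving a job that began by time $u$. Therefore $m<2\eps n+\mu n+\bar Y-Y(t)$. By the choice of $\eps$,
\begin{equation}\label{eq:drop}
Y(t)\le\max_{[u,t]}Y-\delta n\qquad\text{whenever }t\in[u+H,u+3H]\text{ and }B(t)>m.
\end{equation}

Let $Y^*(u)=\max_{[u,u+H]}Y$. The process $Y$ increases only at times when $B=n>m$. So \eqref{eq:drop} shows that $Y$ does not exceed $Y^*(u)$ on $[u,u+3H]$. The interval $[u+H,u+2H]$ is not calm, and so it contains a time to which \eqref{eq:drop} applies. From that time until $u+3H$ we have $Y\le Y^*(u)-\delta n$, because \eqref{eq:drop} also applies at every later increase. Hence $Y^*(u+2H)\le Y^*(u)-\delta n$.

Finally, $Y^*(s_0)\le nH+3nH$. After $w$ steps we get $Y^*(s_0+2wH)\le4nH-w\delta n<0$, which is impossible. This proves the claim. \qed

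\subsection{Proof of Lemma \ref{lem:tame}}\label{sec:tame}
Shift time so that $s$ becomes $0$. Extend $A$ to a Poisson process on the whole line, with the system empty and ignoring arrivals before time $-s$. Put $\eta=\eps^2$, and let $H=2^{j_0}\ge2/\eta$.

{\em Regular servers.} Let $I_{j_0}=(-H,H]$, and $I_j=(-2^j,-2^{j-1}]$ for $j>j_0$. Each server reads the services that it begins in $I_j$ from a separate list, its list $j$. Call the server {\em regular} if, for every $j\ge j_0$, its list $j$ satisfies
\begin{equation}\label{eq:regular}
|S_1+\dots+S_p-p|\le\eta2^j/32\qquad\text{for all }p\le2^{j+2}.
\end{equation}
Let $\chi_j$ be the probability that \eqref{eq:regular} fails. Then $\sum_j\chi_j<\infty$. To see this, realize the lists as the disjoint segments $(2^{j+2},2^{j+3}]$ of one i.i.d.\ sequence. By the strong law only finitely many of them violate \eqref{eq:regular}, and the second Borel--Cantelli lemma gives summability. Consequently, more than $\eps n$ servers are irregular with probability at most $2^n(\sum_{j\ge j_0}\chi_j)^{\eps n}$. For large $H$ this is at most $\frac12e^{-Cn}$.

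We claim that a regular server that is busy throughout $[u,v]$, where $u\le0$ and $u<v\le H$, completes at least
\begin{equation}\label{eq:completes}
v-u-\eta(H+|u|)
\end{equation}
jobs in $(u,v]$. Since $I_j$ has length at most $2^{j+1}$, only the first $2^{j+2}$ entries of list $j$ are used. The sum of any run of consecutive used entries exceeds their number by at most $\eta2^j/16$. In particular each used entry is at most $2^{j-2}$. So if $u\in I_i$, every service begun in $I_j$ with $j\ge i+2$ ends before $u$.

Let $P$ be the number of completions in $(u,v]$. The $P+1$ services that cover $[u,v]$ form at most one run in each of the lists $j_0,\dots,i+1$. Hence $v-u\le P+1+\eta2^i/4$. Since $2^i\le2(H+|u|)$ and $\eta H\ge2$, this proves \eqref{eq:completes}.

{\em Arrivals.} Apply Doob's inequality to the exponential martingales of the Poisson process $t\mapsto A(-t,0]$. For some $c=c(\lambda,\eta)>0$, with probability at least $1-2e^{-cnH}$ we have $|A(-t,0]-n\lambda t|\le n\eta(H+t)/2$ for all $t\ge0$. Thus, for large $H$, with probability at least $1-\frac12e^{-Cn}$,
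\begin{equation}\label{eq:arrivals}
A(u,v]\le n\big[\lambda(v-u)+\eta(H+|u|)\big]\qquad\text{for all }u<v\le0.
\end{equation}

{\em Queue lengths.} Assume \eqref{eq:arrivals} and that at least $(1-\eps)n$ servers are regular. Let $K(u)$ be the length of the longest queue at a regular server at time $u$. We show that $K(0)<\eps H$.

If not, choose $u_0\le0$ at which $K(u)+\eps u$ is at least $\eps H$ and within $1$ of its supremum over $u\le0$. Put $K_0=K(u_0)$ and $h=\eps(H+|u_0|)$. Then $K_0\ge h$ and $\eps h\ge2$, and for $u\in[u_0-2h,u_0]$,
\begin{equation}\label{eq:nearmax}
K(u)\le K_0+1+2\eps h,\qquad\eta(H+|u|)\le2\eps h.
\end{equation}

Take a regular server with $K_0$ jobs at time $u_0$. If it received no job in $(u_0-h,u_0]$, then by \eqref{eq:completes} it held at least $K_0+(1-2\eps)h$ jobs at time $u_0-h$, contrary to \eqref{eq:nearmax}. So let $v$ be the last time in this interval at which it received a job. By the JSQ rule, every queue holds at least $K_0-1$ jobs at time $v$.

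Now consider any regular server during $[v-h,v]$. If it is idle at some time, it receives at least $K_0-1\ge h-1$ jobs in $(v-h,v]$. If it is busy throughout, then by \eqref{eq:completes} and \eqref{eq:nearmax} it receives at least
\[
(K_0-1)-(K_0+1+2\eps h)+(1-2\eps)h
\]
jobs. Both numbers are at least $(1-5\eps)h$. Comparing with \eqref{eq:arrivals} gives $(1-\eps)(1-5\eps)\le\lambda+2\eps$. This is false, since $8\eps<1-\lambda$.

So every regular server holds fewer than $\eps H$ jobs at time $0$. If it stays busy on $[0,H]$, it completes at least $(1-\eta)H\ge\eps H$ jobs, by \eqref{eq:completes}. As service is FIFO, it has in any case finished by time $H$ the jobs it held at time $0$. Thus time $0$ is tame. \qed

\section{Lower Bounds}\label{sec:lower}

\subsection{Finite Horizon}
We complete the proof of Theorem \ref{thm:finite}. Each event in that theorem contains $\{\sup_{t\le T}Z(t)>n(1+q)\}$. The function $t\mapsto\Lambda_t^*(q)$ is lower semicontinuous on $[0,T]$ and infinite at $0$, so the infimum in \eqref{eq:J} is attained at some $t>0$.

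Give each server its own list of service times. Together with the initial residual time, this defines independent copies $N_1,\dots,N_n$ of $N$. Under any policy, server $i$ completes at most $N_i(t)$ jobs by time $t$. Since nothing is discarded,
\[
Z(t)-n\ge A(0,t]-\sum_{i=1}^nN_i(t).
\]
The right side is distributed as a sum of $n$ i.i.d.\ variables $\xi_i$ with log moment generating function $\Lambda_t$.

If $\E\xi_1\ge q$, the central limit theorem shows that $\PP(\sum\xi_i>nq)$ stays away from zero. Otherwise, the supremum defining $\Lambda_t^*(q)$ is attained at some $\theta>0$. Under the law tilted by $\theta$, the $\xi_i$ have mean $q$ and finite positive variance. The central limit theorem then gives, for some $c>0$ and large $n$,
\[
\PP\Big(nq<\sum\xi_i\le nq+\sqrt n\Big)\ge c\,e^{-n\Lambda_t^*(q)-\theta\sqrt n}.
\]
The remaining finitely many $n$ are covered by enlarging the constant in the theorem. \qed

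\subsection{A Bound for All Policies}

\begin{lemma}\label{lem:lower}
Let $\lambda<1$, $x\ge1$ and $\delta>0$. There are $T<\infty$ and $n_1$ such that the following holds for $n\ge n_1$, every policy and every $s\ge0$. Given $\clf_s$, with probability at least $e^{-n(\gamma(x)+\delta)}$, either a job is discarded in $(s,s+T]$, or more than $nx+1$ of the jobs that arrive in $(s,s+T]$ are present at time $s+T$.
\end{lemma}

\begin{proof}
Shift time so that $s=0$, and call the jobs that arrive after time $0$ new. Let $a_j$ be the $j$th new arrival epoch. Let $s_j\le\infty$ be the time at which the $j$th service of a new job begins, and let that service last $S_j$.

Clearly $s_j\ge a_j$. Since at most $n$ jobs can be in service together, for $j>n$ the time $s_j$ is at least the $n$th largest of the numbers $s_i+S_i$, $i<j$.

Fix $T_0,t>0$, and put $T=T_0+t$ and $K=A(0,T_0]$. Let $E_0$ be the event that exactly $n$ indices $j\le K$ satisfy $a_j+S_j>T_0$. With $\lambda_0=\lambda\PP(S_e\le T_0)$,
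\[
\PP(E_0)=\PP(\mathrm{Poisson}(n\lambda_0)=n)=e^{-nI(\lambda_0)+o(n)}.
\]
Given $E_0$, the $n$ positive numbers $a_j+S_j-T_0$, taken in random order, are i.i.d.\ with density
\begin{equation}\label{eq:delay}
w\mapsto\big(\bar F(w)-\bar F(w+T_0)\big)/\PP(S_e\le T_0).
\end{equation}

On $E_0$, put $\hat s_j=a_j$ for $j\le K$. For $j>K$, let $\hat s_j$ be the $n$th largest of the numbers $\hat s_i+S_i$, $i<j$. By induction $\hat s_j\le s_j$ for all $j$. The times $\hat s_j$ describe $n$ servers that never idle after $T_0$. So the times $\hat s_j+S_j$ that exceed $T_0$ form $n$ independent renewal processes $\hat N_i$, started at $T_0$ with delay density \eqref{eq:delay} and independent of later arrivals. If nothing is discarded, the number of new jobs present at time $T$ is therefore at least
\[
n+A(T_0,T]-\sum_{i=1}^n\hat N_i(t).
\]

Define $\hat\Lambda_t$ and $\hat\Lambda_t^*$ with $\hat N_1$ in place of $N$. The function $\hat\Lambda_t^*$ is finite and convex on the real line, hence continuous. By Cram\'er's theorem, the probability in the lemma is at least
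\[
\exp\big[-n\big(I(\lambda_0)+\hat\Lambda_t^*(x-1)\big)-o(n)\big].
\]
This bound does not depend on the policy or on $\clf_s$.

As $T_0\to\infty$, we have $\lambda_0\to\lambda$, and the density \eqref{eq:delay} converges to $\bar F$ in $L^1$. So the concave functions $\theta(x-1)-\hat\Lambda_t(\theta)$ converge pointwise to $\theta(x-1)-\Lambda_t(\theta)$, which tends to $-\infty$ as $\theta\to\infty$. Their suprema therefore converge. It remains to choose $t$ nearly optimal for $J_\infty(x-1)$ and then $T_0$ large.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:steady}]
Suppose that no arrival in $(s,s+T]$ finds $X_1^n+\dots+X_k^n\ge x$. Since $x\le k\le b$, none of these arrivals is discarded, and each joins a queue with at most $k-1$ jobs. So no queue ever holds more than $k$ of them. Just after the last of these arrivals, the number of them present is at most $n(X_1^n+\dots+X_k^n)<nx+1$, and afterwards it can only decrease.

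Hence the event in Lemma \ref{lem:lower} forces some arrival in $(s,s+T]$ to find $X_1^n+\dots+X_k^n\ge x$. As the arrivals are Poisson, the expected number of such arrivals is $n\lambda\int_s^{s+T}p_n(t)\,dt$. Therefore
\[
\liminf_{t\to\infty}\frac1t\int_0^tp_n(s)\,ds\ge\frac{e^{-n(\gamma(x)+\delta)}}{n\lambda T}.
\]
Since $\delta$ is arbitrary, this matches the upper bound of Section \ref{sec:steady}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
If $Z\le nb$, the second alternative in Lemma \ref{lem:lower} with $x=b$ is impossible. So each interval $(iT,(i+1)T]$ contains a discard with conditional probability at least $e^{-n(\gamma(b)+\delta)}$, given the past. As $\delta$ is arbitrary, both statements in (a) follow.

Under JSQ, the expected number of discards by time $t$ is $n\lambda\int_0^tp_n(s)\,ds$, with $x=k=b$. By Theorem \ref{thm:steady} it is at most $t\,e^{-n\gamma(b)+o(n)}$, uniformly in $t$. This bounds the long-run loss fraction from above, and it shows that $\PP(\zeta_n\le e^{n(\gamma(b)-\delta)})\to0$. Together with (a), this proves (b).
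\end{proof}

\section{Explicit Decay Rates}\label{sec:explicit}

We prove Proposition \ref{prop:explicit}. Throughout, $q=x-1$ in (a)--(d), and $z=e^\theta$. Parts (a)--(c) are immediate for $q=0$, so we take $q>0$.

(a) Here $\Lambda_t(\theta)=t[\lambda(z-1)+z^{-1}-1]$. At $\theta_*=\log(1/\lambda)$ this vanishes and has derivative $t(1-\lambda)$. So $\Lambda_t^*(q)\ge\theta_*q$, with equality at $t=q/(1-\lambda)$.

(b) Write $t=j-1+r$ with $j\in\NN$ and $r\in[0,1]$. Then $\E z^{-N(t)}=z^{1-j}w$, where $w=1-r(1-z^{-1})$. A direct calculation gives
\[
I(\lambda)+\theta q-\Lambda_t(\theta)=\big[\theta(j+q)-j\lambda(z-1)\big]+I(\lambda zw).
\]
The bracket is largest at $z_j=(j+q)/(j\lambda)$, where it equals $j\lambda\ell(z_j)$. Since $I\ge0$, we get $I(\lambda)+\Lambda_t^*(q)\ge j\lambda\ell(z_j)$. There is $r\in(0,1)$ for which $\lambda zw=1$ at $z=z_j$. For this $r$, both terms on the right are stationary at $z_j$. As the left side is concave in $\theta$, equality holds.

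(c) Put $\kappa=z-1$ and $\Phi(u)=e^{I(\lambda)-\lambda\kappa u}$. The hypothesis says that $\E\Phi(u-S)\le z\Phi(u)$. The inequality $w\le e^{w-1}$, with $w=\lambda(1-\kappa u)$, gives $G\le\Phi$ on $(-\infty,0)$. By Lemma \ref{lem:renewal}, $G\le\Phi$ everywhere. Thus $\Lambda_t(\theta)\le I(\lambda)$ for all $t$, and $\gamma(x)\ge\theta q$.

(d) Let $a(t)=-\log\PP(S_e>t)$. By Karamata's theorem, $a(t)\sim(\alpha-1)\log t$. We have $\E e^{-\theta N(t)}\ge\max\{e^{-\theta t},e^{-a(t)}\}$ and $e^\theta-1\ge\theta$. So for $t\ge q/\lambda$,
\[
\Lambda_t^*(q)\le\sup_{\theta\ge0}\big\{\min\{\theta t,a(t)\}-\theta(\lambda t-q)\big\}=(1-\lambda+q/t)\,a(t).
\]
Taking $t=q\log q$ gives the upper bound on $\gamma$.

For the lower bound, fix $p\in(1,\alpha)$ and $\delta\in(0,1-\lambda)$. Since $\E S^p<\infty$, we have $\PP(|S_1+\dots+S_j-j|>cj)=o(j^{1-p})$ for each $c>0$ \cite{BK}. Also $\PP(S_e>ct)=O(t^{1-p})$. Hence $\PP(N(t)\le(1-\delta)t)=O(t^{1-p})$. Taking $\theta=(p-1)t^{-1}\log t$ gives
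\[
\Lambda_t^*(q)\ge(p-1)(1-\delta-\lambda)\log t-O(1)\qquad\text{as }t\to\infty,
\]
uniformly in $q$. Use this for $t\ge q/(2e)$. For smaller $t$, the choice $\theta=1$ gives $\Lambda_t^*(q)\ge q/2$. Now let $q\to\infty$, and then $p\uparrow\alpha$ and $\delta\downarrow0$.

(e) Since $N\le N_0$, we have $g\le G$ on $[0,\infty)$ in Lemma \ref{lem:renewal}. So $\partial_t\Lambda_t(\theta)=(z-1)(\lambda-g(t)/G(t))\ge0$ for almost every $t$ when $\lambda\ge1$. It follows that $J_T=\Lambda_T^*$.

Let $\lambda=1$ and $\sigma^2<\infty$, and put $W_T=N(T)/T-1\ge-1$. Then $\E W_T=0$. By classical renewal theory \cite[Chapter V]{Asm}, $\sqrt T\,W_T$ converges in law to a centered normal variable with variance $\sigma^2$, and $T\E W_T^2\to\sigma^2$. Hence $TW_T^2$ is uniformly integrable.

For $c\ge0$, the function $(e^{-cw}-1+cw)/w^2$ is bounded on $[-1,\infty)$ and tends to $c^2/2$ as $w\to0$. So $T(\E e^{-cW_T}-1)\to\sigma^2c^2/2$, and
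\[
T\Lambda_T(c/T)=T\big[T(e^{c/T}-1)-c\big]+T\log\E e^{-cW_T}\to\frac{(1+\sigma^2)c^2}2.
\]
These functions of $c$ are convex, and the limit grows faster than linearly. Therefore
\[
TJ_T(q)=\sup_{c\ge0}\{cq-T\Lambda_T(c/T)\}\to\frac{q^2}{2(1+\sigma^2)}.
\]
With Theorem \ref{thm:finite}, this is the precise form of \eqref{eq:introcrit}. \qed

\end{document}
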